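\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollarystar}{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{d_{\mathrm{BM}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

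\title{$(\lambda^+)$-injective subspaces of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kania and Lewicki showed that, for each $\lambda>1$, some subspace of
$\ell_\infty$ is $(\lambda^+)$-injective without being
$\lambda$-injective. We determine which Banach spaces have such a
subspace: for each $\lambda>1$, they are exactly the spaces containing
an isomorphic copy of $\ell_\infty$.

We also find the optimal codimension and the optimal distortion of the
examples. The space $\ell_\infty$ contains one of codimension $n$ if and
only if $1<\lambda\le 1+\lambda_n$, where $\lambda_n$ is the maximal
projection constant in dimension $n$. This follows from a classification
valid in $C(K)$ for every non-scattered compact space $K$, which also
answers a question of Kania and Lewicki about $C[0,1]$. Finally, every
infinite-dimensional $1$-injective space is at Banach--Mazur distance
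exactly $\lambda$ from a space that is not $\lambda$-injective.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space is $(\lambda^+)$-injective if it is
$(\lambda+\varepsilon)$-injective for all $\varepsilon>0$. This need not
imply $\lambda$-injectivity: for $\lambda=2$, Isbell and Semadeni
\cite{IS} found a counterexample among the hyperplanes of any
infinite-dimensional $1$-injective space. They credited Pe{\l}czy\'nski
with counterexamples for all $\lambda>1$, but his proof has been lost.

Kania and Lewicki proved Pe{\l}czy\'nski's statement, using hyperplanes
of $\ell_\infty$ for $\lambda\le2$ \cite{KL1} and iterated zero-sum
subspaces, which have infinite codimension in $\ell_\infty$, for
$\lambda>2$ \cite[Theorem~A]{KL2}. There is no counterexample for
$\lambda=1$. This is due to Lindenstrauss \cite{Lin} over $\R$ and to
Kania and Lewicki \cite{KL4} over $\C$.

The possible values of $\lambda$ are therefore known. The constructions,
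however, depend on exact computations with the supremum norm. Our main
result removes all isometric assumptions on the ambient space.

\begin{theoremA}
Let $X$ be a Banach space and let $\lambda>1$. The following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has a closed subspace that is $(\lambda^+)$-injective but not
$\lambda$-injective;
\item $X$ contains an isomorphic copy of $\ell_\infty$.
\end{enumerate}
The subspace in \textup{(i)} can then be chosen isomorphic to
$\ell_\infty$.
\end{theoremA}

Partington \cite{Par} proved that (ii) yields almost isometric copies of
$\ell_\infty$. This does not suffice to transfer the known examples,
since an arbitrarily small change of norm may cause a projection
constant to be attained. Isometric copies need not exist, as $X$ may be
strictly convex. We refine the stabilisation argument of James
\cite{James} and Partington to find a copy of $\ell_\infty$ whose norm
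has a special form. We then construct subspaces for which
non-attainment survives every sufficiently small perturbation of that
form.

Our second result concerns codimension. Let $\lambda_n$ be the supremum
of the absolute projection constants of $n$-dimensional spaces.

\begin{theoremB}
Let $K$ be a non-scattered compact Hausdorff space, $n\ge1$ and
$\lambda>1$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C(K)$ has a closed subspace of codimension $n$ whose relative
projection constant equals $\lambda$ and is not attained;
\item $\lambda\le1+\lambda_n$, and either $\lambda\ge2$ or $K$ has at
least $n$ isolated points.
\end{enumerate}
\end{theoremB}

For real $C[0,1]$ and even $n\ge4$, Kania and Lewicki \cite{KL3}
realised the values in $(2,1+\beta_n]$, where
$\beta_n\sim\sqrt{2n/\pi}$. They asked whether the whole interval
$(2,1+\lambda_n]$ occurs for each $n$ \cite[Section~6]{KL3}. Theorem~B
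shows that it does. It also extends the Isbell--Semadeni theorem, which
is the case $n=1$, $\lambda=2$ below, to every codimension.

\begin{corollarystar}
Let $Z$ be an infinite-dimensional $1$-injective space and let
$\lambda\ge2$. Then $Z$ has a closed subspace of codimension $n$ that is
$(\lambda^+)$-injective but not $\lambda$-injective if and only if
$\lambda\le1+\lambda_n$. For $Z=\ell_\infty$ this holds for all
$\lambda>1$.
\end{corollarystar}

Since $\lambda_n$ has order $\sqrt n$, the least possible codimension
has order $\lambda^2$. Over $\R$ one has $\lambda_2=4/3$ \cite{CL}, so
the values occurring in codimension two in $\ell_\infty$ form the
interval $(1,7/3]$.

A space at Banach--Mazur distance less than $\lambda$ from a
$1$-injective space is $\lambda$-injective. Our last result shows that
the examples can be as close as this allows.

\begin{theoremC}
Let $Z$ be an infinite-dimensional $1$-injective space and let
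$\lambda>1$. There is a Banach space $X$ with $\dist(X,Z)=\lambda$ that
is $(\lambda^+)$-injective but not $\lambda$-injective.
\end{theoremC}

\subsection*{Organisation}
All results hold over either field $\K\in\{\R,\C\}$, and $\lambda_n$
refers to the chosen field. Section~\ref{sec:prelim} collects three
lemmas on finite-codimensional subspaces. Theorem~A is proved in
Sections~\ref{sec:tame} and~\ref{sec:A}, Theorem~B in
Section~\ref{sec:B}, and Theorem~C in Section~\ref{sec:C}.

\section{Preliminaries: kernels and projection constants}
\label{sec:prelim}

A Banach space $Y$ is \emph{$\lambda$-injective} if each bounded
operator $T$ into $Y$ extends to any superspace of its domain with norm
at most $\lambda\|T\|$. The infimum of such $\lambda$ is the
\emph{absolute projection constant} $\lambda(Y)$. Thus $Y$ is
$(\lambda^+)$-injective exactly when $\lambda(Y)\le\lambda$. For
isomorphic spaces we have
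\begin{equation}\label{eq:BM}
\lambda(Y)\le\dist(Y,Y')\,\lambda(Y').
\end{equation}
The \emph{relative projection constant} $\lambda(Y,Z)$ is the infimum of
the norms of the projections from $Z$ onto its subspace $Y$. If $Z$ is
$1$-injective, then $Y$ is $\lambda$-injective if and only if one of
these projections has norm at most $\lambda$. In that case
$\lambda(Y)=\lambda(Y,Z)$.

Let $q\colon Z\to E$ be a bounded surjection onto a finite-dimensional
space. The projections onto $\ker q$ are precisely the operators
$\id-Sq$, where $S\colon E\to Z$ is a right inverse of $q$.

\begin{lemma}\label{lem:cont}
The numbers $\lambda(\ker q,Z)$ and, when finite, $\lambda(\ker q)$
depend continuously on the surjection $q$, with respect to the operator
norm.
\end{lemma}

\begin{proof}
Fix a right inverse $S$ of $q$ and put $U:=\id+S(q'-q)$, so that
$qU=q'$. For $q'$ near $q$, the operator $U$ is an automorphism of $Z$
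near the identity, and it carries $\ker q'$ onto $\ker q$. Conjugate
projections by $U$, and use \eqref{eq:BM}.
\end{proof}

\begin{lemma}\label{lem:slack}
Let $Z=H\oplus_\infty Z_1$ and $q(h,x)=ah+wx$, where $a\colon H\to E$
and $w\colon Z_1\to E$ are bounded and $w$ is onto. Let $S=(S_0,S_1)$ be
a right inverse of $q$ with $\|\id-Sq\|\le\lambda$. If some
$S_1'\colon E\to Z_1$ satisfies
\[
wS_1'=wS_1\qquad\text{and}\qquad\|S_1'q\|<\lambda-1,
\]
then $\lambda(\ker q,Z)<\lambda$.
\end{lemma}

\begin{proof}
Let $v$ be a right inverse of $w$ and let $0<s<1$. Then
$S^s:=((1-s)S_0,\,S_1'+svaS_0)$ is a right inverse of $q$. The first
component of $\id-S^sq$ has norm at most $s+(1-s)\lambda<\lambda$. The
second has norm at most $1+\|S_1'q\|+s\|vaS_0q\|$, which is less than
$\lambda$ for small $s$.
\end{proof}

The next lemma expresses the known fact that maximal projection
constants can be computed in $\ell_1$-spaces; see \cite{KTJ,Kobos}. We
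include a short proof.

\begin{lemma}\label{lem:finite}
For every $t<\lambda_n$ there are $N\in\N$ and a surjection
$u\colon\ell_\infty^N\to\K^n$ such that $\|Su\|>t$ for every right
inverse $S$ of $u$.
\end{lemma}

\begin{proof}
Finite-dimensional spaces embed almost isometrically into the spaces
$\ell_\infty^N$. By \eqref{eq:BM}, there is therefore an $n$-dimensional
$F\subset\ell_\infty^N$ with $\lambda(F)>t$. The projections onto $F$
form an affine set at distance $\lambda(F)$ from $0$. The Hahn--Banach
theorem gives a matrix $A$ such that $|\tr(AT)|\le\|T\|$ for all
operators $T$ on $\ell_\infty^N$, and $\tr(AP)=\lambda(F)$ for all
projections $P$ onto $F$. Adding to $P$ the operator
$z\mapsto\varphi(z)x$, with $x\in F$ and $\varphi\in F^\perp$, shows that
$\varphi(Ax)=0$. Hence $AF\subset F$ and $\tr(A|_F)=\lambda(F)$.

As $A$ is similar to its transpose, $A^{\mathsf T}$ has an
$n$-dimensional invariant subspace $G\subset(\ell_\infty^N)^*$ with
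$\tr(A^{\mathsf T}|_G)=\lambda(F)$. Let the components of $u$ form a
basis of $G$. If $uS=\id$, then $(Su)^{\mathsf T}$ is a projection onto
$G$, whence
$\|Su\|\ge|\tr(A^{\mathsf T}(Su)^{\mathsf T})|=\lambda(F)>t$.
\end{proof}

The conclusion is unaffected if $u$ is composed with an automorphism of
$\K^n$.

\section{Tame copies of $\ell_\infty$}\label{sec:tame}

Let $I$ be a countably infinite set. We write $\|\cdot\|$ for the
supremum norm and $\one$ for the constant function $1$.

\begin{definition}\label{def:tame}
Let $0<\delta<1$. A norm $|\cdot|$ on $\ell_\infty(I)$ is
\emph{$\delta$-tame} if the following holds for every $\eta>0$. There are
a finite set $\Gamma$, real numbers $t_\gamma$ and finitely supported
functionals $g_\gamma\in\ell_1(I)$, with
$|t_\gamma-1|+\|g_\gamma\|\le\delta$ for $\gamma\in\Gamma$, such that
\[
J\colon\ell_\infty(I)\to\ell_\infty(\Gamma\times I),\qquad
Jx:=\bigl(t_\gamma x+g_\gamma(x)\one\bigr)_{\gamma\in\Gamma},
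\]
satisfies $(1+\eta)^{-1}|x|\le\|Jx\|\le(1+\eta)|x|$ for all $x$.
\end{definition}

If $Dx:=(x)_{\gamma\in\Gamma}$ denotes the diagonal embedding, then
$\|J-D\|\le\delta$. Letting $\eta\to0$, we get
\begin{equation}\label{eq:close}
(1-\delta)\|x\|\le|x|\le(1+\delta)\|x\|.
\end{equation}

We first find a copy of $\ell_\infty$ in which the norm depends on a
tail of a sequence almost entirely through the supremum of that tail.
For $h\in\K^k$ and $x\in\ell_\infty$, let $(h,x)$ denote their
concatenation.

\begin{lemma}\label{lem:stab}
Let $X$ contain an isomorphic copy of $\ell_\infty$, and let
$\varepsilon_k\in(0,1)$ for $k\ge0$. There is an operator
$V\colon\ell_\infty\to X$ of norm one such that the functions
\[
F_k(h):=\sup\{\|V(h,x)\|_X:\|x\|\le1\}\qquad(h\in\K^k)
\]
satisfy
\begin{equation}\label{eq:stab}
F_k(h)-\varepsilon_k\le\|V(h,x)\|_X\le F_k(h)
\qquad(k\ge0,\ \|h\|\le1,\ \|x\|=1).
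\end{equation}
\end{lemma}

\begin{proof}
We may assume that $X=\ell_\infty$ as a vector space and that
$m\|z\|\le\|z\|_X\le\|z\|$ for some $m>0$. Put
$\eta_k:=m\varepsilon_k/8$. For $w\in\ell_\infty$ and an infinite set
$M\subset\N$, let
\[
b(w,M):=\sup\{\|w+z\|_X:\|z\|\le1,\ \operatorname{supp}z\subset M\}.
\]
We construct infinite sets $M_0\supset M_1\supset\cdots$ and vectors
$v_k$ supported in $M_{k-1}\setminus M_k$, with $\|v_k\|\le1$.

At stage $k\ge0$ we have $v_1,\dots,v_k$ and an infinite set $M_k'$
disjoint from their supports; initially $M_0'=\N$. Choose a finite
$\eta_k$-net $H_k$ in $\{\sum_{i\le k}h_iv_i:\|h\|\le1\}$. Since
$b(w,\cdot)$ is monotone and non-negative, we can pass to a subset once
for each $w\in H_k$ and obtain an infinite $M_k\subset M_k'$ such that
\[
b(w,M)>b(w,M_k)-\eta_k
\qquad(w\in H_k,\ M\subset M_k\text{ infinite}).
\]
Split $M_k$ into finitely many infinite sets: a set $M_{k+1}'$, and one
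set for each pair $(i,w)$ with $i\le k$ and $w\in H_i$. On the set
assigned to $(i,w)$ choose a vector $z$ with $\|z\|\le1$ and
$\|w+z\|_X>b(w,M_i)-\eta_i$. Let $v_{k+1}$ be the sum of these vectors.

Define $Va:=\sum_ka_kv_k$ pointwise. Fix $k$, $h$ and $x$ as in
\eqref{eq:stab}, choose $w\in H_k$ within $\eta_k$ of $V(h,0)$, and put
$\xi:=V(0,x)$. Suppose first that some coordinate of $x$ equals $1$, and
let $v_l$, where $l>k$, be the corresponding vector. Let $z$ be the
summand of $v_l$ assigned to $(k,w)$. Then $2z-\xi$ is supported in $M_k$
and $\|2z-\xi\|\le1$, so
\[
\|w+\xi\|_X\ge2\|w+z\|_X-\|w+2z-\xi\|_X\ge b(w,M_k)-2\eta_k.
\]
Since $F_k(h)\le b(w,M_k)+\eta_k$, it follows that
\[
\|V(h,x)\|_X\ge b(w,M_k)-3\eta_k\ge F_k(h)-4\eta_k.
\]
We have $F_k(\omega h)=F_k(h)$ for $|\omega|=1$, and unimodular multiples
of the vectors $x$ just considered are dense in the unit sphere. Hence
$\|V(h,x)\|_X\ge F_k(h)-4\eta_k$ whenever $\|h\|\le1$ and $\|x\|=1$.
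Finally, the case $k=0$ gives $\|V\|\ge m-3\eta_0\ge m/2$, so
$V/\|V\|$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:tame}
If $X$ contains an isomorphic copy of $\ell_\infty$ and $0<\delta<1$,
then some subspace of $X$ is isometric to $\ell_\infty(I)$ with a
$\delta$-tame norm.
\end{theorem}

\begin{proof}
Put $\varepsilon:=\delta/3$ and apply Lemma~\ref{lem:stab} with
$\varepsilon_k:=4^{-k-1}\varepsilon$. Let $\phi\colon\N\to I$ take every
value infinitely often, and define
\[
(Ux)_k:=(1-2^{-k})x_{\phi(k)},\qquad|x|:=\|VUx\|_X
\qquad(x\in\ell_\infty(I)).
\]
Every tail of $Ux$ has norm $\|x\|$. Let $U_lx$ consist of the first $l$
coordinates of $Ux$. By \eqref{eq:stab},
\begin{equation}\label{eq:Fl}
F_l(U_lx)-\varepsilon_l\le|x|\le F_l(U_lx)\qquad(\|x\|=1).
\end{equation}
As $F_0=1$, this shows in particular that $|\cdot|$ is an equivalent
norm. The definition of $F_l$ and \eqref{eq:stab} also give
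\begin{equation}\label{eq:osc}
F_k(h_1,\dots,h_k)-\varepsilon_k\le F_l(h)\le F_k(h_1,\dots,h_k)
\qquad(0\le k\le l,\ \|h\|\le1).
\end{equation}

Fix $l\ge1$ and let
$C_l:=\{h\in\K^l:|h_k|\le1-2^{-k}\text{ for }k\le l\}$. At each
$h^0\in C_l$, the convex function $F_l$ has a supporting affine function
$h\mapsto t+\re a(h)$, where $t\in\R$ and $a(h)=\sum_ka_kh_k$. By
\eqref{eq:osc}, changing the $k$-th coordinate of $h^0$ by a scalar of
modulus $2^{-k}$ changes $F_l$ by at most $\varepsilon_{k-1}$. Therefore
$|a_k|\le2^{-k}\varepsilon$ and $\|a\|_1\le\varepsilon$. Since
$1-\varepsilon_0\le F_l(h^0)\le1$, we also have $|t-1|\le2\varepsilon$.

By compactness of $C_l$ and rotation invariance of $F_l$, there are
finitely many such pairs $(t_\gamma,a_\gamma)$ with
\[
F_l(h)-\varepsilon_l\le\max_\gamma\bigl(t_\gamma+\re a_\gamma(h)\bigr)
\le\max_\gamma\bigl(t_\gamma+|a_\gamma(h)|\bigr)\le F_l(h)
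\qquad(h\in C_l).
\]
Put $g_\gamma:=a_\gamma U_l$, so that $g_\gamma$ is finitely supported
and $|t_\gamma-1|+\|g_\gamma\|\le\delta$. The associated operator $J$
satisfies
\[
F_l(U_lx)-\varepsilon_l\le\|Jx\|\le F_l(U_lx)\qquad(\|x\|=1).
\]
Indeed, the upper estimate is immediate. The lower one holds if some
coordinate of $x$ equals $1$, and follows in general by rotation and
density. In view of \eqref{eq:Fl}, the numbers $\|Jx\|$ and $|x|$ differ
by at most $\varepsilon_l\|x\|$. It remains to take $l$ large.
\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

Fix $\lambda>1$ and put $r:=\lambda-1$. Choose $n$ with
$\lambda_n>\lambda$. By Lemma~\ref{lem:finite}, there is a surjection $u$
of norm one from $B:=\ell_\infty^N$ onto $E:=\ell_\infty^n$ such that
$\|Su\|>\lambda$ whenever $uS=\id$. Let
\[
L:=E\oplus_\infty\ell_\infty(\N;B)=\ell_\infty(I),
\]
with coordinate maps $\pi_0\colon L\to E$ and $\pi_m\colon L\to B$ for
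$m\ge1$. We call the $m$-th copy of $B$, and the corresponding subset of
$I$, the \emph{$m$-th block}.

Partition $\N$ into infinite sets $A_1,A_2,\dots$ and choose free
ultrafilters $p_j\ni A_j$. Let $p_0\in\beta\N$ be a cluster point of
$(p_j)_{j\ge1}$. Then $A_j\notin p_i$ for all $i\ne j$, including $i=0$.
For a bounded sequence $x=(x_m)$ in a finite-dimensional normed space,
put
\[
x^{(j)}:=\lim_{m\to p_j}x_m,\qquad
f_+(x):=\sum_{j\ge1}2^{-j}x^{(j)},\qquad
f(x):=\tfrac12\bigl(f_+(x)-x^{(0)}\bigr).
\]
Note that $x^{(0)}$ is a cluster point of $(x^{(j)})_{j\ge1}$. On scalar
sequences, $f_+$ and $f$ are functionals of norm one that vanish on
$c_0$. The latter is a standard example of a functional that does not
attain its norm; compare \cite[Section~3]{KL3}. The use of such
functionals in this problem goes back to the hyperplane examples of
\cite{IS,KL1}.

\begin{lemma}\label{lem:model}
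Let $\varphi\in\{f,f_+\}$. For $c\in[0,1]$ define $q_c\colon L\to E$ by
$q_c(h,x):=ch+u\varphi(x)$, and put $W_c:=\ker q_c$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q_cS=\id$, then $\|\pi_mSq_c\|\le\|\id-Sq_c\|-1$ for all
$m\ge1$.
\item $\lambda(W_1)=1$ and $\lambda(W_0)\ge1+\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $q_c$ vanishes on the $m$-th block, we have
$\|\pi_m-\pi_mSq_c\|=1+\|\pi_mSq_c\|$. This proves (i).

The map $(h,x)\mapsto(-u\varphi(x),x)$ is a contractive projection onto
$W_1$. If $q_0S=\id$, then $\bar S:=\varphi((\pi_mS)_m)$ is a right
inverse of $u$. Testing on the vectors $(0,(y_mb)_m)$, with
$y\in\ell_\infty$ and $b\in B$, gives $\|\bar Su\|\le\|\bar Sq_0\|$.
Hence $\lambda<\|\bar Sq_0\|\le\|\id-Sq_0\|-1$ by (i).
\end{proof}

An extension of a functional from $L$ to $\ell_\infty(\Gamma\times I)$
may distribute its mass over $\Gamma$ in many ways. The following lemma
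lets us compensate for this with a gain that does not depend on
$\Gamma$.

\begin{lemma}\label{lem:gain}
Let $\Gamma$ be finite, $Z:=\ell_\infty(\Gamma\times I)$ and
$\theta:=1/(2N)$. For every bounded $R\colon Z\to B$ and every
$\varepsilon>0$, there is a contraction $Q\colon Z\to L$ with $QD=\id$
and
\[
\|RDQ-\theta R\|\le(1-\theta)\|R\|+\varepsilon.
\]
\end{lemma}

\begin{proof}
Consider first a functional $\rho\in Z^*$, given by measures
$\rho_\gamma$ on $\beta I$. Put $\mu:=\sum_\gamma|\rho_\gamma|$, so that
$\|\mu\|=\|\rho\|$. Write $\rho_\gamma=\omega_\gamma w_\gamma\mu$, with
Borel functions satisfying $|\omega_\gamma|=1$, $w_\gamma\ge0$ and
$\sum_\gamma w_\gamma=1$. Then $\rho D=b\mu$, where
$b:=\sum_\gamma w_\gamma\omega_\gamma$. Pointwise,
\[
\Bigl(\sum_\gamma w_\gamma|2b-\omega_\gamma|\Bigr)^2
\le\sum_\gamma w_\gamma|2b-\omega_\gamma|^2=4|b|^2-4|b|^2+1=1.
\]
Choose continuous $w_\gamma'\ge0$ with $\sum_\gamma w_\gamma'=1$ and
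$\sum_\gamma\|w_\gamma'-w_\gamma\|_{L_1(\mu)}\le\varepsilon/2$. Then
$Q_\rho z:=\sum_\gamma w_\gamma'z_\gamma$ is a contractive left inverse
of $D$. The functional $2\rho DQ_\rho-\rho$ has components
$(2bw_\gamma'-\omega_\gamma w_\gamma)\mu$, so its norm is at most
$\|\rho\|+\varepsilon$.

Now let $R_1,\dots,R_N$ be the components of $R$, and put
$Q:=\frac1N\sum_kQ_{R_k}$. The $i$-th component of $RDQ-\theta R$ is
\[
\frac1N\sum_{k\ne i}R_iDQ_{R_k}+\frac1{2N}\bigl(2R_iDQ_{R_i}-R_i\bigr),
\]
which has norm at most $(1-\theta)\|R_i\|+\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:robust}
Take $\varphi=f$ in Lemma~\ref{lem:model}. There is $\delta_0>0$,
depending only on $\lambda$ and $u$, with the following property. If
$|\cdot|$ is a $\delta$-tame norm on $L$ with $\delta\le\delta_0$, if
$c\in[0,1]$, and if $(W_c,|\cdot|)$ is $\lambda$-injective, then its
absolute projection constant is strictly less than $\lambda$.
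\end{theorem}

\begin{proof}
Write $q=q_c$ and $W=W_c$. The symbol $\|\cdot\|$ always refers to
supremum norms and the associated operator norms. The constants in
$O(\cdot)$, and all smallness conditions on $\delta$, depend only on
$\lambda$ and $u$.

Embed $(L,|\cdot|)$ isometrically into a $1$-injective space
$\widehat L$, and fix a projection $\Pi\colon\widehat L\to W$ of norm at
most $\lambda$. Write $\Pi|_L=\id-Sq$. By \eqref{eq:close},
$\|\id-Sq\|\le\lambda+O(\delta)$. Put
\[
S_0:=\pi_0S,\qquad G_m:=\pi_mSq\quad(m\ge1),\qquad G:=f((G_m)_m).
\]
The operators $G_m$ lie in a finite-dimensional space, and
$\|G_m\|\le r+O(\delta)$ by Lemma~\ref{lem:model}(i). Fix $j\ge1$ with
$\|G^{(j)}-G^{(0)}\|\le\delta$. The definition of $f$ and the identity
$q=qSq$ give
\begin{equation}\label{eq:G}
\bigl\|G+\tfrac12G^{(j)}\bigr\|\le\tfrac r2+O(\delta),
\qquad q=cS_0q+uG.
\end{equation}

Having fixed $j$, let $0<\eta<\delta$ and choose
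$J\colon L\to Z:=\ell_\infty(\Gamma\times I)$ as in
Definition~\ref{def:tame}. Extend $J^{-1}$ to an operator
$Z\to\widehat L$ of norm at most $1+\eta$, and compose it with $\Pi$.
This yields $P\colon Z\to L$ with
\[
PJ=\id-Sq,\qquad qP=0,\qquad\|JP\|\le(1+\eta)^2\lambda,\qquad
\|P\|\le\lambda+O(\delta).
\]
For a contractive left inverse $Q$ of $D$ we have
$\|QJ-\id\|\le\delta$, so $\widetilde Q:=(QJ)^{-1}Q$ satisfies
\[
\widetilde QJ=\id,\qquad\|\widetilde Q-Q\|=O(\delta).
\]
We shall construct $T,T'\colon Z\to L$ such that $TJ$ and $T'J$ fix $W$
pointwise, while $qT$ and $qT'$ are multiples of one operator with
opposite signs.

\smallskip
\noindent\emph{Step 1: changing $P$ near $p_j$.}
Let $e_m$ be multiplication on $Z$ by the indicator of the product of
$\Gamma$ with the $m$-th block, and put $\Lambda_m:=\pi_mPe_m$. For
$x\in L$, let $x'$ be the part of $x$ supported on that block. Then
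$x'\in W$ and $e_mDx=Dx'$. Hence $\pi_mPJx'=\pi_mx$ and
$\|e_mJx-Jx'\|\le2\delta\|x\|$, so
\[
\|\Lambda_mJ-\pi_m\|=O(\delta).
\]
In particular, every component of $\Lambda_m$ has norm at least
$1-O(\delta)$. Since $\|\rho\|=\|\rho e_m\|+\|\rho-\rho e_m\|$ for
$\rho\in Z^*$, we deduce that
\begin{equation}\label{eq:offblock}
\|\pi_mP-\Lambda_m\|\le r+O(\delta).
\end{equation}
Fix any contractive left inverse $Q_0$ of $D$ and define
\[
T_m:=(1-\sqrt\delta)\bigl(\Lambda_m+(\pi_m-\Lambda_mJ)\widetilde Q_0\bigr)
+\sqrt\delta\,\pi_m\widetilde Q_0.
\]
Then
\begin{equation}\label{eq:Tm}
T_mJ=\pi_m,\qquad\|T_m\|\le\lambda-r\sqrt\delta+O(\delta),\qquad
\|T_m-\Lambda_m\|=O(\sqrt\delta).
\end{equation}

Let $A$ consist of those $m\in A_j$ whose blocks meet the support of no
$g_\gamma$. It is cofinite in $A_j$. Define $T$ by $\pi_mT:=T_m$ for
$m\in A$ and $\pi_mT:=\pi_mP$ for all other $m\ge0$. Then $TJ$ fixes $W$
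pointwise, and $g_\gamma T=g_\gamma P$ for all $\gamma$. Thus the
components of $JT$ and $JP$ agree outside the blocks indexed by $A$. On
those blocks, the components of $JT$ have norm at most
\[
(1+\delta)\|T_m\|+\delta\|P\|\le\lambda-r\sqrt\delta+O(\delta)\le\lambda
\]
for small $\delta$. Put $Rz:=\lim_{m\to p_j}(\pi_mP-T_m)z$ for $z\in Z$.
As $A\in p_i$ only for $i=j$, we obtain
\begin{equation}\label{eq:T}
\|JT\|\le(1+\eta)^2\lambda,\qquad qT=q(T-P)=-2^{-j-1}uR.
\end{equation}
Moreover, \eqref{eq:offblock} and \eqref{eq:Tm} give
\begin{equation}\label{eq:R}
\|R\|\le r+O(\sqrt\delta),\qquad RJ=-G^{(j)}.
\end{equation}

\smallskip
\noindent\emph{Step 2: an operator of smaller norm with the opposite
error.}
Choose $Q$ for $R$ by Lemma~\ref{lem:gain}, with $\varepsilon=\delta$,
and put
\[
\Phi:=G\widetilde Q-\tfrac\theta2R
=\bigl(G+\tfrac12G^{(j)}\bigr)\widetilde Q
+\tfrac12\bigl(RJ\widetilde Q-\theta R\bigr).
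\]
Since $\|J\widetilde Q-DQ\|=O(\delta)$, it follows from \eqref{eq:G} and
\eqref{eq:R} that
\[
\|\Phi\|\le r-\tfrac12\theta r+O(\sqrt\delta).
\]
Let $v$ be a right inverse of $u$, chosen once and for all, and put
$\Psi:=cvS_0q\widetilde Q$. For small $\delta$ we have
$\|\Psi\|\le M:=(\lambda+2)\|v\|$. Let $s:=\theta r/(4M)\in(0,1)$, and
choose $y\in\ell_\infty$ with $f(y)=1$ and $\|y\|\le1+\delta$. Define
$T'$ by
\[
\pi_0T':=\bigl(\pi_0-(1-s)S_0q\bigr)\widetilde Q,\qquad
\pi_mT':=\pi_m\widetilde Q-y_m(\Phi+s\Psi)\quad(m\ge1).
\]
Both $\Phi J$ and $\Psi J$ vanish on $W$, so $T'J$ fixes $W$ pointwise.
Furthermore,
\[
\|\pi_0T'\|\le s+(1-s)\lambda+O(\delta),\qquad
\|\pi_mT'\|\le\lambda-\tfrac14\theta r+O(\sqrt\delta)\quad(m\ge1).
\]
Put $\kappa:=\frac r2\min\{s,\theta/4\}$. For small $\delta$, these
estimates and \eqref{eq:G} yield
\begin{equation}\label{eq:Tprime}
\|JT'\|\le\lambda-\kappa,\qquad
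qT'=(q-cS_0q)\widetilde Q-u\Phi=\tfrac\theta2uR.
\end{equation}

\smallskip
\noindent\emph{Step 3: cancelling the errors.}
Let $\tau:=(1+2^j\theta)^{-1}$ and $P':=(1-\tau)T+\tau T'$. By
\eqref{eq:T} and \eqref{eq:Tprime}, $qP'=0$. Hence $JP'$ is a projection
from the $1$-injective space $Z$ onto $JW$. By \eqref{eq:BM}, the
absolute projection constant of $(W,|\cdot|)$ is at most
\[
(1+\eta)^2\bigl((1-\tau)(1+\eta)^2\lambda+\tau(\lambda-\kappa)\bigr).
\]
Neither $\tau$ nor $\kappa$ depends on $\eta$. Letting $\eta\to0$ gives
the bound $\lambda-\tau\kappa<\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Assume (ii), and take $\varphi=f$. By Theorem~\ref{thm:tame}, $X$
contains an isometric copy of $(L,|\cdot|)$, where $|\cdot|$ is
$\delta$-tame and $\delta\le\delta_0$ is as small as we please. For small
$\delta$, Lemma~\ref{lem:model}(ii), \eqref{eq:BM} and \eqref{eq:close}
show that the absolute projection constant of $(W_c,|\cdot|)$ exceeds
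$\lambda$ at $c=0$ and is less than $\lambda$ at $c=1$. By
Lemma~\ref{lem:cont}, it equals $\lambda$ for some $c$. The corresponding
space is $(\lambda^+)$-injective, and it is not $\lambda$-injective by
Theorem~\ref{thm:robust}. Having finite codimension in $L$, it is
isomorphic to $\ell_\infty$.

Conversely, let $Y$ be as in (i). A finite-dimensional subspace of any
Banach space admits a projection of minimal norm, by weak$^*$
compactness. Hence $Y$ is infinite-dimensional. By Rosenthal's theorem
\cite{Ros}, every infinite-dimensional injective Banach space contains an
isomorphic copy of $\ell_\infty$.
\end{proof}

\begin{remark}
Apply Theorem~A to $\ell_\infty$ with the norm
$\|x\|+(\sum_k2^{-k}|x_k|^2)^{1/2}$. This gives, for each $\lambda>1$, a
strictly convex space that is $(\lambda^+)$-injective but not
$\lambda$-injective.
\end{remark}

\section{The exact range in each codimension: proof of Theorem~B}
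\label{sec:B}

In this section $n\ge1$ is arbitrary, $E=\ell_\infty^n$, and $\Omega$ is
the unit sphere of $E$. For $\varphi\in E^*$ and $e\in E$, let
$\varphi\otimes e$ be the operator $e'\mapsto\varphi(e')e$. Call a Borel
probability measure $\nu$ on $\Omega$ \emph{admissible} if it is
invariant under $e\mapsto-e$ and its support spans $E$. Given such a
measure and a norm on $E^*$, we put, for each operator $T$ on $E$,
\[
|T|_\nu:=\inf\Bigl\{\sup_\Omega\|\tau\|:\ \tau\colon\Omega\to E^*
\text{ bounded Borel},\ \int\tau(e)\otimes e\,d\nu(e)=T\Bigr\}.
\]
We write $\rho(\nu)$ for the value of $|\id|_\nu$ when $E^*$ carries the
norm of $L_1(\nu)$.

\begin{lemma}\label{lem:law}
Let $\mu$ be a Radon probability measure on a compact space $M$, and let
$v\colon M\to\Omega$ be a Borel map with admissible distribution $\nu$.
Then $|\cdot|_\nu$ is a norm, and
\[
|T|_\nu=\inf\Bigl\{\sup_M\|\sigma\|:\ \sigma\in C(M,E^*),\
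\int\sigma\otimes v\,d\mu=T\Bigr\}.
\]
\end{lemma}

\begin{proof}
The map $x\mapsto\int xv\,d\mu$ takes $C(M)$ onto $E$, because the
support of $\nu$ spans $E$. Hence $\sigma\mapsto\int\sigma\otimes v\,d\mu$
is onto as well, and the right-hand side is a quotient norm $|T|'$.
Replacing $\sigma$ by its conditional expectation given $v$ shows that
$|T|_\nu\le|T|'$. Conversely, let $\tau$ be as in the definition of
$|T|_\nu$. Then $\tau\circ v$ is an $L_1(\mu)$-limit of continuous
functions bounded by $\sup\|\tau\|$. Since the norm $|\cdot|'$ is
continuous, $|T|'\le\sup\|\tau\|$.
\end{proof}

\begin{lemma}\label{lem:ends}
There are admissible measures $\nu^0$ and $\nu^1$ with
$\rho(\nu^0)\le1$ and $\rho(\nu^1)\ge\lambda_n$.
\end{lemma}

\begin{proof}
Let $\nu^0$ be uniform on the vectors $\pm e_1,\dots,\pm e_n$, where
$(e_i)$ is the standard basis. The function $\tau(\pm e_i):=\pm ne_i^*$
shows that $\rho(\nu^0)\le1$.

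Choose $u_k\colon\ell_\infty^{N_k}\to E$ by Lemma~\ref{lem:finite} with
$t=\lambda_n-1/k$. We may assume that its components form an Auerbach
basis of their span. Write $u_kx=\sum_ix_ib_{ki}z_{ki}$ with $b_{ki}\ge0$
and $z_{ki}\in\Omega$. Then $\sum_ib_{ki}\le n$. After dividing $u_k$ by
this sum, we have probability measures
\[
\nu_k:=\tfrac12\sum_ib_{ki}(\delta_{z_{ki}}+\delta_{-z_{ki}})
\quad\text{with}\quad
\|\varphi\|_{L_1(\nu_k)}=\|\varphi u_k\|\ge\tfrac1n\max_i|\varphi(e_i)|
\quad(\varphi\in E^*).
\]
Pass to a subsequence converging weak$^*$ to a measure $\nu^1$. It is
admissible, and the $L_1(\nu_k)$-norms converge to the $L_1(\nu^1)$-norm
uniformly on bounded subsets of $E^*$.

Let $\sigma\in C(\Omega,E^*)$ satisfy
$\int\sigma(e)\otimes e\,d\nu^1=\id$. Then
$T_k:=\int\sigma(e)\otimes e\,d\nu_k\to\id$. For large $k$, the operator
$S_k\colon E\to\ell_\infty^{N_k}$ with components
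$\frac12(\sigma(z_{ki})-\sigma(-z_{ki}))T_k^{-1}$ is a right inverse of
$u_k$. Consequently,
\[
\lambda_n-\tfrac1k<\|S_ku_k\|
\le\sup_{e\in\Omega}\|\sigma(e)T_k^{-1}\|_{L_1(\nu_k)}
\longrightarrow\sup_{e\in\Omega}\|\sigma(e)\|_{L_1(\nu^1)}.
\]
Lemma~\ref{lem:law}, with $M=\Omega$, gives $\rho(\nu^1)\ge\lambda_n$.
\end{proof}

We also need a familiar local form of the Daugavet equation.

\begin{lemma}\label{lem:daug}
Let $F$ be a finite-rank operator on $C(K)$, and let $M\subset K$ be a
closed set with no relatively isolated points. Then
$\|F^*\delta_s\|\le\|\id-F\|-1$ for all $s\in M$.
\end{lemma}

\begin{proof}
Only countably many points are atoms of some measure in the range of
$F^*$. At every other point $s$ we have
$\|\delta_s-F^*\delta_s\|=1+\|F^*\delta_s\|$. Such points are dense in $M$
by Baire's theorem, and $s\mapsto F^*\delta_s$ is norm continuous.
\end{proof}

\begin{proof}[Proof of Theorem~B]
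\emph{Necessity.}
Let $Y\subset C(K)$ have codimension $n$ and let $\varepsilon>0$. By
local reflexivity, $Y^\perp$ is the range of a weak$^*$-continuous
projection $F^*$ of norm less than $\lambda_n+\varepsilon$; see
\cite[Proposition~2.1]{KL3}. As $\id-F$ projects onto $Y$, we get
$\lambda(Y,C(K))\le1+\lambda_n$.

Suppose that $K$ has fewer than $n$ isolated points, and let $\id-F$ be
any projection onto $Y$. The range of the projection $F$ has dimension
$n$, so it contains a function of norm one vanishing at all isolated
points. Thus $\|F^*\delta_s\|\ge1$ at some non-isolated point $s$. The
non-isolated points form a clopen set, to which Lemma~\ref{lem:daug}
applies. Hence $\|\id-F\|\ge2$.

\smallskip
\noindent\emph{Construction.}
A non-scattered compact space admits a continuous surjection
$\pi\colon K\to[0,1]$ \cite{PS}. Let $K_0$ be a minimal closed set with
$\pi(K_0)=[0,1]$. Choose pairwise disjoint Cantor sets
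$C_1,C_2,\ldots\subset[0,1]$ such that each non-degenerate subinterval
contains one of them, and put $K_j:=K_0\cap\pi^{-1}(C_j)$ for $j\ge1$. If
$O\subset K_0$ is non-empty and relatively open, then
$\pi(K_0\setminus O)$ misses an interval. Therefore
\begin{equation}\label{eq:pibase}
\text{every non-empty relatively open subset of $K_0$ contains some
$K_j$, $j\ge1$.}
\end{equation}
In particular, $K_0$ has no relatively isolated points.

Since $C_j$ maps continuously onto $\Omega$, there are continuous
surjections $v_j\colon K_j\to\Omega$. Given an admissible $\nu$, choose
Radon probability measures $\mu_j$ on $K_j$ under which $v_j$ has
distribution $\nu$. Put
\[
w_jx:=\int_{K_j}xv_j\,d\mu_j,\qquad w:=\sum_{j\ge1}2^{-j}w_j.
\]
Thus $wx=\int xv\,d\mu$, where $\mu:=\sum_j2^{-j}\mu_j$ and $v$ is a
Borel map equal to $v_j$ on $K_j$. The distribution of $v$ is again
$\nu$. Hence $\|\varphi w\|=\|\varphi\|_{L_1(\nu)}$ for $\varphi\in E^*$,
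and $w$ is onto.

If $K$ has distinct isolated points $t_1,\dots,t_n$, put
$K':=K\setminus\{t_1,\dots,t_n\}$ and
\[
qx:=c\,(x(t_1),\dots,x(t_n))+wx\qquad(0\le c\le1).
\]
Otherwise put $K':=K$, $c:=0$ and $q:=w$. In both cases $K_0\subset K'$,
so $q$ has the form required in Lemma~\ref{lem:slack}, with $Z_1=C(K')$.

\smallskip
\noindent\emph{Non-attainment.}
Give $E^*$ the norm $\varphi\mapsto\|\varphi q\|$. Let $P=\id-Sq$ be a
projection onto $\ker q$, and put $\sigma(s):=S^*\delta_s$. Then $\sigma$
is continuous, and $\|\sigma\|\le\|P\|-1$ on $K_0$ by
Lemma~\ref{lem:daug}. As $w_jS=\int\sigma\otimes v_j\,d\mu_j$,
Lemma~\ref{lem:law} gives
\begin{equation}\label{eq:wj}
|w_jS|_\nu\le\|P\|-1\qquad(j\ge1).
\end{equation}
By symmetry of $\nu$, the integral is unchanged when a constant is
subtracted from $\sigma$. Hence
$|w_jS|_\nu\le\operatorname{diam}\sigma(K_j)$, and \eqref{eq:pibase}
implies $\inf_j|w_jS|_\nu=0$. If $\|P\|>1$, it follows that
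\[
|wS|_\nu\le\sum_j2^{-j}|w_jS|_\nu<\|P\|-1.
\]
Lemma~\ref{lem:law}, with $M=K'$, now gives $S_1'\colon E\to C(K')$ with
$wS_1'=wS$ and $\|S_1'q\|<\|P\|-1$. By Lemma~\ref{lem:slack}, $P$ is not
minimal. Thus $\lambda(\ker q,C(K))$ is not attained whenever it
exceeds~$1$.

\smallskip
\noindent\emph{The values obtained.}
For $c=0$ we have
\[
\lambda(\ker w,C(K))=1+\rho(\nu).
\]
The lower bound follows from \eqref{eq:wj}, since $wS=\id$. The upper
bound follows from Lemma~\ref{lem:law} with $M=K$ and the triangle
inequality.

Choose measures $\mu_j^0$ and $\mu_j^1$ for the distributions $\nu^0$ and
$\nu^1$ of Lemma~\ref{lem:ends}. For $0\le t\le1$, use
$(1-t)\mu_j^0+t\mu_j^1$ for the admissible distribution
$(1-t)\nu^0+t\nu^1$. The resulting surjections $w$ depend continuously on
$t$. By Lemma~\ref{lem:cont}, their kernels realise every value in
$[2,1+\lambda_n]$.

Finally, suppose that $K$ has at least $n$ isolated points. Fix $w$ with
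$\lambda(\ker w,C(K))=2$ and let $c$ vary. At $c=1$ the kernel is the
range of the contractive projection $(h,x)\mapsto(-wx,x)$ on
$E\oplus_\infty C(K')$. Lemma~\ref{lem:cont} supplies every value in
$(1,2)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
By the theorems of Kelley \cite{Kelley} and Hasumi \cite{Hasumi}, $Z$ is
isometric to $C(K)$ for an infinite extremally disconnected compact
space $K$. Such a space contains a copy of $\beta\N$ and so is not
scattered. For $Z=\ell_\infty$ we have $K=\beta\N$, which has infinitely
many isolated points. Apply Theorem~B.
\end{proof}

\section{The optimal distortion: proof of Theorem~C}\label{sec:C}

We return to the notation of Section~\ref{sec:A}, now with
$\varphi=f_+$. By Lemmas~\ref{lem:cont} and~\ref{lem:model}, we may fix
$c$ with $\lambda(W_c,L)=\lambda$. Write $q=q_c$ and $W=W_c$. Define
$\ell\colon L\to B$ by $\ell z:=\lim_{m\to p_0}\pi_mz$, and let $Y$ be $W$
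with the norm
\[
\|z\|_Y:=\max\{\|z\|,\,\beta\|\ell z\|\},\qquad
\beta:=\frac{\lambda}{1+r/2}>1.
\]

\begin{lemma}\label{lem:Y}
The space $Y$ is not $\lambda$-injective. There are projections $P_k$
from $L$ onto $W$ and numbers $\alpha_k\downarrow1$ such that
\[
\|P_kz\|_Y\le\alpha_k\lambda\|z\|,\qquad\|P_k-P_l\|\le\lambda-1
\qquad(z\in L,\ k,l\ge1).
\]
\end{lemma}

\begin{proof}
Suppose that $Y$ is $\lambda$-injective. The inverse of the isometric
embedding $z\mapsto(z,\beta\ell z)$ of $Y$ into $L\oplus_\infty B$ then
extends to an operator $P\colon L\oplus_\infty B\to Y$ of norm at most
$\lambda$. The map $z\mapsto P(z,\beta\ell z)$ is a projection $\id-Sq$
from $L$ onto $W$. With $S'b:=P(0,b)$, we have
\[
P(z,b)=z-Sqz+S'(b-\beta\ell z).
\]
As measures on $\beta I$, the components of $\ell$ are point masses lying
over $p_0$. They are singular to the components of $q$ and to the
coordinate functionals $e_i^*$, $i\in I$. Therefore
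\begin{equation}\label{eq:rows}
\|e_i^*(\id-Sq)\|+\|e_i^*S'\|\le\lambda\qquad(i\in I).
\end{equation}
In particular, $\|\id-Sq\|\le\lambda$, and the operators $G_m:=\pi_mSq$
have norm at most $r$.

Let $\ell_k$ be a component of $\ell$. For $i$ in any block,
$\|e_i^*(\id-Sq)\|=1+\|e_i^*Sq\|$. Taking limits along $p_0$ in
\eqref{eq:rows} thus gives
\[
\|\ell_kSq\|+\|\ell_kS'\|\le r.
\]
If $\ell_kS'\ne0$, then $\|\ell_kSq\|<r$. If $\ell_kS'=0$, the same
conclusion follows from
$1+\|\ell_kSq\|=\|\ell_kP\|\le\lambda/\beta$. Hence $G^{(0)}=\ell Sq$ has
norm less than $r$. So does $G^{(j)}$ for some $j\ge1$, and consequently
$\bar S:=f_+((\pi_mS)_m)$ satisfies $\|\bar Sq\|<r$. Choose
$y\in\ell_\infty$ with $f_+(y)=1$ and $\|y\|\,\|\bar Sq\|<r$.
Lemma~\ref{lem:slack}, with $S_1':=(y_m\bar S)_m$, gives
$\lambda(W,L)<\lambda$, a contradiction.

For the second assertion, take projections $\id-S^kq$ onto $W$ whose
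norms tend to $\lambda$. The pairs
$(\pi_0S^k,f_+((\pi_mS^k)_m))$ form a bounded sequence in a
finite-dimensional space. By Lemma~\ref{lem:model}(i), a cluster point
$(S_0,S_\infty)$ satisfies
\[
cS_0+uS_\infty=\id,\qquad\|\pi_0-S_0q\|\le\lambda,\qquad
\|S_\infty q\|\le r.
\]
Put $\alpha_k:=(1-2^{-k-1})^{-1}$ and
\[
y^k:=\tfrac12\alpha_k\bigl(\one+\one_{A_1\cup\dots\cup A_k}\bigr),\qquad
P_k:=\id-\bigl(S_0,(y^k_mS_\infty)_m\bigr)q.
\]
Since $f_+(y^k)=1$, the operator $P_k$ is a projection onto $W$. We have
$\|P_k\|\le\alpha_k\lambda$. The limit of $y^k$ along $p_0$ is
$\alpha_k/2$, so also
$\beta\|\ell P_k\|\le\beta(1+\alpha_kr/2)\le\alpha_k\lambda$. Finally,
all the $y^k$ take values in $[1/2,4/3]$, whence
$\|P_k-P_l\|\le r\|y^k-y^l\|\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Write $Z=C(K)$ with $K$ infinite and extremally disconnected. A sequence
of disjoint non-empty clopen sets gives an isometric copy of
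$L\cong\ell_\infty$ in $Z$. It is the range of a contractive projection,
since $L$ is $1$-injective. Composing with this projection, we regard the
$P_k$ of Lemma~\ref{lem:Y} as projections from $Z$ onto $W$, with the
same estimates.

Put $U_k:=\id+P_1-P_k$. As $P_kP_l=P_l$ for all $k,l$, the operators
$U_k$ are invertible, with
\[
U_k^{-1}=\id-P_1+P_k,\qquad U_lU_k^{-1}=\id+P_k-P_l,\qquad
P_1U_k^{-1}=P_k.
\]
Let $X$ be $Z$ with the norm
\[
\|z\|_X:=\max\Bigl\{\|P_1z\|_Y,\ \sup_l\|U_lz\|\Bigr\}.
\]
Lemma~\ref{lem:Y} gives
$\|z\|\le\|U_k^{-1}z\|_X\le\alpha_k\lambda\|z\|$. Hence
$\dist(X,Z)\le\lambda$, and $X$ is $(\lambda^+)$-injective.

Every $U_l$ fixes $W$ pointwise, so the norms of $X$ and $Y$ agree on
$W$. Thus $P_1$ is a contractive projection from $X$ onto $Y$. Since $Y$
is not $\lambda$-injective, neither is $X$. By \eqref{eq:BM}, this also
forces $\dist(X,Z)=\lambda$.
\end{proof}

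\begin{remark}
Theorem~A applies to every infinite-dimensional injective space, but it
gives no control of the codimension. We do not know whether every such
space has a subspace of \emph{finite} codimension whose absolute
projection constant is not attained.
\end{remark}

\end{document}
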